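\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}

{\LARGE The graph coloring game is not monotone\\[1mm] in the number of colors}
\vspace{8mm}

\small
\begin{minipage}{0.9\linewidth}
\textsc{Abstract.}
In the graph coloring game two players build a proper coloring of a graph, one vertex at a time, from a palette of $k$ colors. The first player tries to complete the coloring and the second tries to prevent this. In 1999 Zhu asked whether a first player who wins with $k$ colors also wins with any larger number of colors.

Hollom settled the corresponding question for two variants of the game. We answer the original question in the negative. In fact, for every finite set $F$ of positive integers containing $1,2,3,4$ we construct a connected bipartite graph on which the second player wins exactly when the number of colors lies in $F$. We also show that monotonicity fails in every biased version of the game.
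\end{minipage}

\vspace{5mm}
\end{center}

\section{Introduction}\label{sec:intro}

Two players, Maker (she) and Breaker (he), are given a finite graph $G$ and a palette of $k$ colors. They move in turn, starting with Maker. A move gives an uncolored vertex a color that is \emph{available} there, i.e., that appears on none of its neighbors. Breaker wins as soon as some uncolored vertex has no available color, and Maker wins if the whole graph gets colored. The game goes back to Brams (see \cite{gardner}) and was reinvented by Bodlaender~\cite{bodlaender}. The least $k$ for which Maker can force a win is the \emph{game chromatic number} $\chi_g(G)$.

Let $F(G)$ be the set of all $k\ge 1$ for which Breaker can force a win. This set is finite, since it has no element larger than the maximum degree. One would expect that $F(G)=\{1,\ldots,\chi_g(G)-1\}$, but the natural argument for this breaks down. Given an additional color, Maker may try to follow her old strategy, pretending that Breaker used an old color $c$ whenever he puts the new color on a vertex $v$. Breaker is then free to use $c$ on a neighbor of $v$, and the old strategy has no answer to this move.

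Zhu~\cite{zhu} asked in 1999 whether a win for Maker with $k$ colors always implies a win with more colors; see also the survey~\cite{map}. To our knowledge the question has remained open. The closest results are due to Hollom and concern two related games.

\begin{thm}[Hollom \cite{hollom}]\label{thm:hollom}\hfill
\begin{itemize}
\item[(a)] Consider the arboricity game, in which the players color edges and must not create a monochromatic cycle. If Maker wins with $k$ colors, then she wins with $k+1$ colors.
\item[(b)] Consider the ordered coloring game, in which the vertices have to be colored in a prescribed order. There are an ordered graph and an integer $k$ such that Maker wins with $k$ colors and loses with $k+1$ colors.
\end{itemize}
\end{thm}

In the original game a construction cannot dictate the order of play, and Maker has to survive attacks anywhere in the graph. We show that monotonicity fails nevertheless. Indeed, among graphs with $\chi_g(G)\ge5$, finiteness is the only restriction on $F(G)$.

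\begin{thm}\label{thm:main}
Let $F$ be a finite set of positive integers with $\{1,2,3,4\}\subseteq F$. Then there is a connected bipartite graph $G$ on which Breaker wins the game with $k$ colors if and only if $k\in F$. This holds whichever player has the first move.
\end{thm}

The choice $F=\{1,\ldots,K\}\setminus\{k\}$ answers Zhu's question. It also rules out the weaker statement that a win with $k$ colors implies a win with $f(k)$ colors for some function $f(k)>k$.

\begin{cor}\label{cor:zhu}
For all integers $K>k\ge5$ there is a connected bipartite graph $G$ with $\chi_g(G)=k$ on which Breaker wins with each of $k+1,\ldots,K$ colors.
\end{cor}

The phenomenon does not depend on the players moving at the same speed. In the \emph{$(a:b)$-game}, studied by Kierstead~\cite{kierstead}, Maker starts and makes $a$ moves per turn, while Breaker makes $b$ moves per turn. Additional colors can outweigh any fixed bias. (All logarithms are natural.)

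\begin{thm}\label{thm:biased}
For every integer $q\ge1$ there is a $k_0$ such that for all integers $K>k\ge k_0$ some connected bipartite graph has the following property. For all $1\le a,b\le q$, Maker wins the $(a:b)$-game with $k$ colors, and Breaker wins it with $k'$ colors whenever $5qk\log k\le k'\le K$.
\end{thm}

Maker's strategies follow a plan that Keusch and Steger~\cite{ks} devised for dense random graphs. Section~\ref{sec:outline} explains this plan, describes our graphs and states the main lemmas. The remaining proofs are in Section~\ref{sec:proofs}.

\section{Outline of Proof Strategy}\label{sec:outline}

In \cite{ks} Maker divides her moves between two tasks. Moves of one type rescue the vertex that is closest to running out of colors, and moves of the other type make sure that no color remains underused. The first task is analyzed as a \emph{box game} in the sense of Chv\'atal and Erd\H{o}s~\cite{ce}, where the moves spent on the second task are conceded to the opponent. The boxes correspond to vertices and their elements are the available colors, so a larger palette means larger boxes.

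We construct graphs on which Maker cannot avoid the second task: she has to place every color on a certain fixed set of vertices. This is a box game too, but now the boxes correspond to the \emph{colors}. A larger palette therefore means more boxes, and at some point there are too many.

We use the box game in the following form. The bound is classical, see \cite{ce,hl} and \cite[Lemma~2.1]{ks}, and we include the short proof.

\begin{lem}\label{l:box}
Consider at most $n$ counters, all initially zero. In every round an opponent raises the counters by a total of at most $s$ and may discard some of them. Then Maker discards a largest remaining counter, if there is one. In this process no counter exceeds $s(1+\log n)$ before it is discarded.
\end{lem}
\begin{proof}
Suppose that a counter $i_T$ is still present and has value $x$ at some moment of round $T$. For $r<T$ let $i_r$ be the counter discarded by Maker in round $r$. These counters are distinct, so $T\le n$. For $0\le r<T$ let $\mu_r$ be the average value of $i_{r+1},\ldots,i_T$ at the end of round $r$, where $\mu_0=0$. When Maker moves in round $r<T$, the average of $i_r,\ldots,i_T$ is at most $\mu_{r-1}+s/(T-r+1)$, and $i_r$ is a largest one among them. Hence $\mu_r\le\mu_{r-1}+s/(T-r+1)$, and
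\[
x\;\le\;\mu_{T-1}+s\;\le\; s\sum_{j=1}^T\frac1j\;\le\; s(1+\log n).\qedhere
\]
\end{proof}

Next we define the graphs. Let $t\ge2$ and $q\ge1$ be integers, let $m=(m_1,\ldots,m_L)$ be a sequence of nonnegative integers, and put $M=m_1+\dots+m_L$. To build the \emph{gadget} $H(t,q,m)$, take $q(M+2)+1$ disjoint complete $(q+1)$-ary rooted trees with $L+t$ levels each. The roots form level~$1$. The edges of these trees are \emph{not} edges of the gadget. They only serve to define that $u$ is \emph{above} $v$, and $v$ is \emph{below} $u$, if $u$ is a proper ancestor of $v$. The tree vertices are named according to their level.
\begin{center}
\begin{tabular}{c|c|c|c}
levels $1,\ldots,L$ & level $L+1$ & levels $L+2,\ldots,L+t-1$ & level $L+t$\\ \hline
\emph{guards} & \emph{switches} & \emph{probes} & \emph{targets}
\end{tabular}
\end{center}
For each $i\le L$ we add $m_i$ further vertices, the \emph{locks of level $i$}. The edges of the gadget are as follows.
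\begin{itemize}
\item A lock of level $i$ is adjacent to all guards on level $i$, in all trees of the gadget.
\item A switch is adjacent to all targets below it.
\item A probe is adjacent to all guards above it and to all targets below it.
\end{itemize}
An \emph{assembly} is a disjoint union of gadgets together with one more vertex $z$, which is adjacent to all guards and all targets. Let $A$ be the set of guards and targets, and let $B$ be the set of all other vertices. An assembly is connected and bipartite with parts $A$ and $B$. A target of $H(t,q,m)$ has exactly $t$ neighbors in the assembly, namely $z$, one switch and $t-2$ probes. Once $z$ is colored, we call its color $0$ and the other colors $1,\ldots,k-1$.

The construction works as follows. A colored guard keeps its color away from all probes below it. Thus it reserves this color for a target below it, unless the switch of that target receives the same color. A switch has only one color, so two differently colored guards protect a target for good. Breaker therefore wants to give the same color to all guards above some target. He can do so if there is a nonzero color which the locks have failed to block. His strategy is the familiar descent in a tree, which is used to show that the Erd\H{o}s--Selfridge criterion is sharp (see~\cite{beck}).

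\begin{lem}\label{l:breaker}
Consider the game with $k$ colors on an assembly containing a gadget $H(t,q,m)$, where $2\le k\le t$, and assume that Maker never makes more than $q$ consecutive moves. Suppose that Breaker is to move and that
\begin{itemize}
\item[$(i)$] $z$ and all locks of the gadget are colored,
\item[$(ii)$] some color $c\ne0$ appears on no lock of the gadget, and
\item[$(iii)$] some tree of the gadget contains no colored vertex.
\end{itemize}
Then Breaker can force a win.
\end{lem}
\begin{proof}
Call a tree vertex \emph{fresh} if it is uncolored and so are all vertices below it. By $(iii)$ there is a fresh root. After Breaker colors a fresh vertex that is not a target, its $q+1$ children are fresh, and at least one of them is still fresh at his next move. He can therefore descend from the root and color a fresh vertex on each of the levels $1,\ldots,L+k-1$. He gives color $c$ to the $L$ guards and to the switch, and he gives the $k-2$ colors other than $0$ and $c$ to the $k-2$ probes, one each.

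These moves are legal. The colored neighbors of a fresh guard are $z$ and locks, and none of them has color $c$. A fresh switch has no colored neighbor. The colored neighbors of a fresh probe are the guards above it, which all have color $c$. After the last move, every target below the last vertex is uncolored and has all $k$ colors in its neighborhood.
\end{proof}

To prevent this, Maker sets aside some locks for each color. By \emph{boxes} in a gadget we mean pairwise disjoint nonempty sets $Q_1,\ldots,Q_{k-1}$ of its locks, each containing at most one lock of every level. The box $Q_c$ is \emph{closed} if one of its locks has color $c$, and \emph{open} otherwise. A lock in $Q_c$ is \emph{spoiled} if it has a color other than $c$ or a neighbor of color $c$. An unspoiled lock in an open box $Q_c$ is uncolored and has $c$ available. Maker begins by coloring $z$ and then relies on two types of moves.
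\begin{itemize}
\item In a \emph{rescue move} she colors a guard that is threatened by colored probes.
\item In a \emph{closing move} she gives color $c$ to an unspoiled lock of an open box $Q_c$.
\end{itemize}
If $k$ is large, it suffices to alternate between the two types and to play both box games greedily. This leads to the following lemma, which we prove in Section~\ref{sec:greedy}.

\begin{lem}\label{l:greedy}
For every $q\ge1$ there is a $k_0$ such that the following holds for all $k\ge k_0$ and $t\ge2$. Let $\ell=\lceil4q\log k\rceil$, and let $m$ consist of $L=2\ell$ entries equal to $\lfloor k/2\rfloor$. Then for all $1\le a,b\le q$ Maker wins the $(a:b)$-game with $k$ colors on the assembly whose only gadget is $H(t,q,m)$.
\end{lem}

For Theorem~\ref{thm:main} a single additional color has to change the outcome, so there can be no locks to spare. We use boxes of size two. For $t\ge2$ put
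\[
H_t:=H(t,1,m),\qquad\text{where}\quad m=(0,0,\underbrace{1,\ldots,1}_{2t-4}).
\]
With fewer than $t$ colors, $H_t$ has two locks for each nonzero color. With more than $t$ colors, its targets are out of danger because of their degree. In Section~\ref{sec:exact} we show that Maker wins in both cases, now letting Breaker's last move decide which type of move she makes.

\begin{lem}\label{l:exact}
Let $k\ge5$, and let $G$ be an assembly in which every gadget has the form $H_t$ for some $t\ne k$. Then Maker wins the $(1:1)$-game with $k$ colors on $G$, whichever player starts.
\end{lem}

With exactly $t$ colors, Breaker can waste half of the locks of $H_t$, which leaves Maker $t-2$ locks for $t-1$ nonzero colors. Then Lemma~\ref{l:breaker} applies. We put these pieces together in Section~\ref{sec:final}.

\section{Proofs}\label{sec:proofs}

\subsection{Properties of assemblies}\label{sec:properties}

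Both of Maker's strategies rest on the following observations.

\begin{lem}\label{l:properties}
Consider a proper partial coloring of an assembly in which $z$ has color $0$.
\begin{itemize}
\item[$(i)$] No vertex of $A$ has color $0$, and $0$ is available at every uncolored vertex of $B$.
\item[$(ii)$] If $v\in A$ is below a guard $g$, then every probe adjacent to $v$ is adjacent to $g$.
\item[$(iii)$] Let $v\in A$ be uncolored and adjacent to at most one lock. If two guards above $v$ have different colors, then $v$ has an available color.
\end{itemize}
\end{lem}
\begin{proof}
Statement $(i)$ holds because $z$ is adjacent to all of $A$ and $B$ is independent. For $(ii)$, note that a probe adjacent to $v$ is either below $v$, or lies on the tree path from $g$ to the target $v$. In both cases it is below $g$. For $(iii)$, let $c\ne d$ be the colors of the two guards. By $(i)$ and $(ii)$, neither color appears on $z$ or on a probe adjacent to $v$. The vertex $v$ has at most one further neighbor, a lock if $v$ is a guard and a switch if $v$ is a target. So $c$ or $d$ is available.
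\end{proof}

\begin{lem}\label{l:spoil}
Suppose that boxes have been chosen in some of the gadgets of an assembly.
\begin{itemize}
\item[$(i)$] Every move spoils at most one lock. Only a move on this lock or on a guard adjacent to it can do so, and a closing move spoils no lock.
\item[$(ii)$] If, in a gadget with boxes, all guards above some target have the same color $c\ne0$, then $Q_c$ is open and all its locks are spoiled.
\end{itemize}
\end{lem}
\begin{proof}
The neighbors of a lock are guards. Hence a move on a lock can spoil only that lock, and a closing move does not spoil it. Giving color $c$ to a guard can spoil only a lock of the same gadget and level that belongs to $Q_c$, and there is at most one such lock. This proves $(i)$. In the situation of $(ii)$, every lock of the gadget has a neighbor of color $c$, and consequently none of them has color $c$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:greedy}}\label{sec:greedy}

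At most $\lfloor k/2\rfloor$ of the colors $1,\ldots,k-1$ are odd, and at most $\lfloor k/2\rfloor$ are even. We can thus choose boxes of size $\ell$, where $Q_c$ has one lock of each of the levels $1,\ldots,\ell$ if $c$ is odd, and one lock of each of the levels $\ell+1,\ldots,2\ell$ if $c$ is even.

We have $M\le k\ell$, so the number $n$ of guards satisfies
\[
n\le\bigl(q(k\ell+2)+1\bigr)(q+1)^{2\ell}.
\]
Hence $\log n=O(\log k)$, with a constant that depends on $q$ but not on $t$. We choose $k_0$ such that for all $k\ge k_0$,
\begin{equation}\label{eq:large}
3q(1+\log k)<\ell\qquad\text{and}\qquad D:=4q\ell(1+\log n)\le\frac k2-2.
\end{equation}

Maker colors $z$ and then alternates between rescue moves and closing moves. In a rescue move she picks an uncolored guard that is adjacent to the largest number of colored probes, and gives it any available color. In a closing move she picks an open box with the largest number of spoiled locks. Once all guards are colored or all boxes are closed, she uses only the remaining type. When both tasks are finished she plays arbitrarily.

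Consider any initial part of the game in which Maker has been able to follow this strategy. As long as a task is unfinished, at most $2q$ moves of Breaker and one other move of Maker are made before her next move for this task. We apply Lemma~\ref{l:box} to each task.

First let the counters be the numbers of spoiled locks in the open boxes, a counter being discarded when its box is closed. By Lemma~\ref{l:spoil}$(i)$ we may take $s=2q+1\le3q$. By \eqref{eq:large},
\begin{equation}\label{eq:boxes}
\text{every open box contains an unspoiled lock.}
\end{equation}
Now let the counters be the numbers of colored probes adjacent to the uncolored guards, a counter being discarded when its guard is colored. While there is an uncolored guard, only Breaker colors probes. Each probe is adjacent to $2\ell$ guards, so we may take $s=4q\ell$. Thus
\begin{equation}\label{eq:guards}
\text{every uncolored guard is adjacent to at most $D$ colored probes.}
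\end{equation}

It follows that every uncolored vertex has an available color. For vertices of $B$ this is Lemma~\ref{l:properties}$(i)$. An uncolored guard has at most $1+k/2+D<k$ colored neighbors. A target below an uncolored guard has at most $2+D<k$ colored neighbors, by \eqref{eq:guards} and Lemma~\ref{l:properties}$(ii)$. Finally, suppose that all guards above a target are colored. Their colors are nonzero, and by \eqref{eq:boxes} and Lemma~\ref{l:spoil}$(ii)$ they are not all equal. So Lemma~\ref{l:properties}$(iii)$ applies.

Therefore Breaker has not won. Moreover, Maker's next prescribed move is possible, by what we just proved and by \eqref{eq:boxes}. By induction the game continues until all vertices are colored.
\qed

\subsection{Proof of Lemma~\ref{l:exact}}\label{sec:exact}

Recall that $H_t$ has $L=2t-2$ levels of guards. There is no lock of level $1$ or $2$, and there is exactly one lock of each level $3,\ldots,L$. In every gadget with $t>k$, let $Q_c$ consist of the locks of levels $2c+1$ and $2c+2$, for $c=1,\ldots,k-1$. These locks exist because $2k\le 2t-2$. Gadgets with $t<k$ get no boxes.

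Call a vertex $v\in A$ \emph{safe} if it is colored, or two guards above it have different colors, or it is a target in a gadget with $t<k$. Once $z$ is colored, an uncolored safe vertex has an available color, either by Lemma~\ref{l:properties}$(iii)$ or because its degree is less than $k$. Call a probe \emph{hot} if it has a nonzero color and a neighbor that is not safe. Safe vertices stay safe, so a probe can become hot only in the move that colors it. A position is \emph{good} if $z$ is colored and the following conditions hold.
\begin{itemize}
\item[(G1)] No open box contains a spoiled lock.
\item[(G2)] Every tree contains at most one hot probe. If $w$ is a hot probe, then the root above $w$ is colored and the guard on level $2$ above $w$ is uncolored.
\end{itemize}

\begin{lem}\label{l:good}
In a good position, and in every position that arises from a good one by a single move,
\begin{itemize}
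\item[$(i)$] every uncolored vertex has an available color, and
\item[$(ii)$] a target is safe if all guards above it are colored.
\end{itemize}
\end{lem}
\begin{proof}
For $(i)$ we only need to consider a vertex $v\in A$ that is not safe. Every adjacent probe with a nonzero color is hot, and the tree of $v$ contains at most two hot probes. So at most four colors appear on the neighbors of $v$: the color $0$, two further colors on probes, and one on a lock or a switch. As $k\ge5$, some color is available.

Statement $(ii)$ holds by definition if $t<k$. Let $t>k$. By (G1) and Lemma~\ref{l:spoil}$(i)$, no open box has both of its locks spoiled. By Lemma~\ref{l:spoil}$(ii)$, the guards above the target cannot all have the same color.
\end{proof}

We first check that a good position is reached in the opening. If Maker starts, she colors $z$. If Breaker starts by coloring $z$, the position is good and Maker continues as in Case~1 below. Suppose that he starts by giving a color $\gamma$ to a vertex $v\ne z$. If $v$ is a probe or a switch, Maker gives the same color to $z$, so that $\gamma=0$. Otherwise she gives a different color to $z$, and she is still free to number the nonzero colors. If $v$ is a lock in a box $Q_c$, she numbers them so that $\gamma=c$. If $v$ is a guard adjacent to a lock in a box $Q_c$, she numbers them so that $\gamma\ne c$. In the remaining cases any numbering will do. Now no lock is spoiled and no probe is hot, so the position is good.

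Suppose next that Breaker has just moved from a good position and that some vertex of $B$ is still uncolored. We show that Maker can move to a good position.

\medskip\noindent
\emph{Case 1: the position is good.} If there is an open box, Maker closes it, which is possible by (G1). Otherwise she gives color $0$ to an uncolored vertex of $B$. Both conditions are preserved.

\medskip\noindent
\emph{Case 2: (G1) fails.} By Lemma~\ref{l:spoil}$(i)$, Breaker has colored a lock or a guard on a level $i\ge3$. Such a move preserves (G2). Among all locks in open boxes exactly one is spoiled. Maker closes its box by using the other lock, and the position is good again.

\medskip\noindent
\emph{Case 3: (G1) holds and (G2) fails.} Then there is a hot probe $w$ such that Breaker has just colored either $w$ or the guard on level $2$ above $w$. In the second event $w$ is the only hot probe in its tree. In either event, since (G2) held before the move, we know the following.
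\begin{itemize}
\item[$(*)$] The tree of $w$ contains at most one hot probe $w'\ne w$. If $w'$ exists, then the root is colored and the guard on level $2$ above $w'$ is uncolored.
\end{itemize}
Let $g_1,\ldots,g_L$ be the guards above $w$, indexed by their levels. The neighbors of $w$ are these guards and the targets below $w$. As $w$ is hot, Lemma~\ref{l:good}$(ii)$ shows that some $g_i$ is uncolored. Take the smallest such $i$. All other uncolored neighbors of $w$ are below $g_i$. If $g_i$ were safe, two guards above it would have different colors and $w$ would not be hot. So $g_i$ is not safe. Consequently every probe adjacent to $g_i$ that has a nonzero color is hot, and hence equals $w$ or $w'$.

Maker makes a rescue move at $g_i$. She avoids the color $0$, the color of $w$, and at most two further colors, which depend on $i$.
\begin{itemize}
\item If $i=1$, she avoids the color of $g_2$, if it has one. Here $w'$ does not exist by $(*)$, and $g_1$ is adjacent to no lock.
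\item If $i=2$, she avoids the color of $g_1$ and, if $w'$ exists, the color of $w'$. Again $g_2$ is adjacent to no lock.
\item If $i\ge3$, she avoids the color of $g_1$ and at most one color determined by the lock $y$ of level $i$. This is the color of $y$ if $y$ is colored, and it is $c$ if $y$ lies in an open box $Q_c$. By (G1) these two possibilities exclude each other. Since $g_2$ is colored, $(*)$ shows that $w'$ is not below $g_2$, so it is not adjacent to $g_i$.
\end{itemize}
As $k\ge5$, a color remains. In each case Maker has avoided all colors on neighbors of $g_i$, so the move is legal. It spoils no lock in an open box, so (G1) is preserved.

It remains to verify (G2) in the tree of $w$. If $i=1$ and $g_2$ is uncolored, then no probe of the tree other than $w$ is hot, and the root is now colored, so (G2) holds. Otherwise put $j=\max\{i,2\}$. Now $g_1,\ldots,g_j$ are all colored, and $g_1$ and $g_j$ have different colors. Hence no probe below $g_j$ is hot, and in particular $w$ is not. If $w'$ exists and is still hot, then it is not below $g_j$, so Maker has not colored the guard on level $2$ above $w'$. Thus (G2) follows from $(*)$.

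\medskip
We conclude that, up to and including the moment when the last vertex of $B$ is colored, every position after the opening is good or arises from a good one by a single move. By Lemma~\ref{l:good}$(i)$, all uncolored vertices have an available color in these positions. The vertices that remain afterwards lie in the independent set $A$, so no later move takes an available color from any of them. Hence Maker wins.
\qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:biased}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the assembly consisting of three copies of $H_t$ for every $t\in F\setminus\{1\}$. If $k\notin F$, then $k\ge5$ and Maker wins by Lemma~\ref{l:exact}. If $k=1$, then Breaker wins because $G$ has an edge.

Let $k\in F$ with $k\ge2$. At Breaker's first move at most one vertex is colored, so he can color $z$ if this has not happened yet. He thus reaches a position in which he is to move, $z$ is colored, and at most two other vertices are colored. One of the three copies of $H_k$ has no colored vertex. As long as this copy has an uncolored lock, Breaker gives color $0$ to such a lock, which is legal by Lemma~\ref{l:properties}$(i)$.

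Consider his first turn at which all $M=2k-4$ locks of the copy are colored. Since he moved first in this phase, Maker has colored at most $k-2$ of them. There are $k-1$ nonzero colors, so one of these appears on no lock of the copy. Maker has made at most $M$ moves in this phase and the copy has $M+3$ trees, so some tree has no colored vertex. Breaker wins by Lemma~\ref{l:breaker}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biased}]
Take $k_0$ and the assembly from Lemma~\ref{l:greedy}, with $t=K$. We may assume that $\log k_0\ge3$. By that lemma Maker wins with $k$ colors.

Now let the number $k'$ of colors satisfy $5qk\log k\le k'\le K$. The number of locks satisfies
\[
M+2\;\le\; k(4q\log k+1)+2\;\le\;5qk\log k\;\le\;k'.
\]
At Breaker's first move at most $q<k'$ vertices are colored, so he can color $z$ if necessary. Then he gives color $0$ to uncolored locks until none is left. This takes at most $M+1$ of his moves in total. At his next move Maker has made at most $q(M+2)$ moves, so one of the $q(M+2)+1$ trees has no colored vertex. Since $k'-1>M$, some nonzero color appears on no lock. Breaker wins by Lemma~\ref{l:breaker}.
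\end{proof}

\section{Open Questions}

Theorem~\ref{thm:main} determines all sets $F(G)$ that occur for graphs with $\chi_g(G)\ge5$. Our argument needs five colors because a rescue move in Section~\ref{sec:exact} may have to avoid four. We do not know whether Maker can win with three colors and lose with four, or win with four colors and lose with five.

Our graphs are also large. The assembly of three copies of $H_6$, on which Maker wins with five colors and loses with six, has about two million vertices, and it would be interesting to find a small example. Finally, the construction relies on large complete bipartite subgraphs. It therefore leaves open whether the game is monotone on planar graphs, on line graphs, or on graphs of large girth.

\end{document}
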